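\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\bS}{\mathbf S}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Ru}{\mathrm{rules}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lesl}{\le_{\mathsf{sl}}}
\newcommand{\lsl}{<_{\mathsf{sl}}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}

\title{Maximal Lower Approximations by XML Schemas:\\ Existence and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
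\maketitle

\begin{abstract}
XML Schema Definitions (XSDs) describe only some of the regular tree languages. A lower approximation of a regular tree language is a subset that an XSD can describe. Gelade, Idziaszek, Martens, Neven and Paredaens proved, for languages of bounded depth, that maximal lower approximations exist and that maximality is decidable. They left both questions open for arbitrary regular tree languages. We answer both positively. Every lower approximation extends to a maximal one, which can be computed in doubly exponential time, and doubly exponential size is unavoidable. Testing maximality is \EXPSPACE-complete. The construction treats a schema as a one-pass strategy and optimises it in the shortlex order, a method that comes from streaming rewriting games.
\end{abstract}

\section{Introduction}

\emph{Single-type tree grammars} are the usual formal model of XML Schema Definitions (XSDs)~\cite{MLMK05,MNSB06}. Such a grammar assigns a \emph{type} to every node of a document, and the type prescribes a regular language for the labels of the node's children. The type of a node may depend only on the labels on the path from the root to that node. As a result, XSDs define a proper subclass of the regular tree languages, and this subclass is closed under neither union nor difference.

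Unions and differences arise when schemas are merged or revised. If the resulting language $L$ has no XSD, one may settle for an XSD that accepts only documents from $L$ and cannot be enlarged without losing this property. Gelade, Idziaszek, Martens, Neven and Paredaens~\cite{GIMN10,GIMNP13} call this a \emph{maximal lower XSD-approximation} of $L$.

As an example, let $L$ contain, for every $n\ge0$, the two trees
\[
a^n\big(f(\ell(0),r(1))\big)\qquad\text{and}\qquad a^n\big(f(\ell(1),r(0))\big),
\]
where $a^n$ is a chain of $n$ nodes labelled $a$. An XSD that accepts both trees for the same $n$ also accepts $a^n(f(\ell(0),r(0)))$, which is not in $L$. A lower approximation therefore contains at most one tree for each $n$. Adding trees one at a time never reaches a maximal approximation. Passing to the limit does not help by itself: there are uncountably many ways to choose one tree for each $n$, and only the ultimately periodic choices are regular. In this example a regular choice is easy to see. In general, the choices made on different branches and at different depths constrain each other.

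For \emph{non-recursive} languages, those whose trees have bounded depth, it is shown in~\cite{GIMN10,GIMNP13} that maximal lower approximations exist and that maximality can be tested in doubly exponential time. For arbitrary regular tree languages, existence and decidability are left open there.

A similar difficulty occurs in the \emph{streaming rewriting games} of Coester, Schwentick and Schuster~\cite{CSS18}. Their player must act on a string without seeing the rest of it, and she may have many incomparable strategies. For prefix-free games they obtain a finite-state strategy that cannot be improved, in two steps. First, subgames are summarised by their \emph{effects} on a target automaton, so that a strategy amounts to resolving the choices of an NFA online. Second, inclusion of winning sets is refined to a linear order, the \emph{shortlex order}, in which an optimal strategy needs no memory. An XSD is in the same position as this player, since it must fix the type of a node without seeing the other branches.

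\paragraph*{Contributions}
We carry this method over to schemas and answer three questions.
\begin{itemize}
\item Is every lower approximation of a regular tree language contained in a maximal one?
\item How large does this maximal approximation have to be?
\item Can one decide whether a given lower approximation is maximal?
\end{itemize}

Section~\ref{sec:existence} deals with the first two. A maximal extension always exists (Theorem~\ref{thm:positive}). It can be computed in doubly exponential time if $L$ is given by an extended DTD, and in exponential time if $L$ is given by a deterministic bottom-up automaton. In both cases the size of the output matches this bound (Theorem~\ref{thm:negative}). For the union or difference of two XSDs, polynomial size suffices.

Section~\ref{sec:complexity} deals with the third question. Maximality is \EXPSPACE-complete for extended DTDs and \PSPACE-complete for deterministic automata (Theorem~\ref{thm:complexity}). The lower bounds hold for trees of depth three, so the complexity of the non-recursive case is settled as well.

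To apply the method of~\cite{CSS18}, we describe a schema by a language of \emph{words}, its set of rules. The obstacle is that a large set of rules can admit few trees, because a rule is useless unless it can be completed to a finite tree. We therefore require every new branch of a schema to contain one of finitely many fixed trees, called \emph{seeds}, and prove that this restriction does not affect maximality. We also show that the optimal online strategy of~\cite{CSS18} can be found in polynomial time.

\paragraph*{Related work}
The description of XSDs by ancestor strings is due to Martens, Neven, Schwentick and Bex~\cite{MNSB06}. Besides the results above, \cite{GIMNP13} shows that minimal \emph{upper} approximations exist and are unique, that a union of two XSDs can have infinitely many maximal lower approximations, and that exactly one of these contains a prescribed operand. The maximality test of that paper looks for a single tree that can be added; our Lemma~\ref{lem:extension} refines this idea. As is usual in this line of work, we allow arbitrary regular content models and ignore the determinism that the XML Schema standard imposes on regular expressions.

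Deterministic top-down automata, the counterpart of XSDs on ranked trees, are surveyed in~\cite{MNS08}. Exact definability by such automata and by their Boolean combinations is studied in~\cite{LM21,LT24}. Finite-state solutions that are maximal under inclusion also occur in supervisory control under partial observation~\cite{YL16}. Our lower bounds exploit the cost of universal quantification over an NFA, which Haase and Pi\'orkowski~\cite{HP23} determined for automatic structures. We prove the variant that we need.

\section{Preliminaries}\label{sec:prelim}

Every alphabet carries a fixed linear order. In the \emph{shortlex order} on words, shorter words come first and words of equal length are compared lexicographically. The \emph{deciding word} of two distinct languages $W,W'$ is the least word in their symmetric difference. We write $W\lsl W'$ if this word lies in $W'$. This is a linear order on languages, and $W\subsetneq W'$ implies $W\lsl W'$.

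\paragraph*{Trees and schemas}
Trees are finite, ordered and unranked, with labels from an alphabet $\Sigma$. We write $a(t_1,\dots,t_n)$ for the tree with root label $a$ and subtrees $t_1,\dots,t_n$, where $n\ge0$. The \emph{address} of a node is the word of labels from the root to the node, both included. Its \emph{child string} is the word of labels of its children. A tree is \emph{uniform} if any two siblings with the same label carry the same subtree. In a uniform tree, the address of a node determines its subtree.

An \emph{extended DTD (EDTD)} has a finite set of \emph{types}, some of which are \emph{start types}. Each type $v$ has a label $\lambda(v)\in\Sigma$ and a \emph{content model}, which is a regular language of words of types, given by a (partial) DFA. The language $\sem v$ consists of the trees $\lambda(v)(t_1,\dots,t_n)$ for which the content model of $v$ contains a word $v_1\cdots v_n$ with $t_i\in\sem{v_i}$ for all $i$. The EDTD defines the union of the languages of its start types. The languages defined in this way are the \emph{regular} tree languages.

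An EDTD is an \emph{XSD} if distinct start types have distinct labels, and so do distinct types that occur in the same content model. For a type $v$ of an XSD, let $C_v\subseteq\Sigma^*$ be the image of its content model under $\lambda$, and let $B_v$ be the set of letters occurring in $C_v$. For $b\in B_v$, let $v_b$ be the type with label $b$ in this content model. We assume that all types of an XSD are reachable from a start type and have non-empty languages. This can be arranged in polynomial time.

A \emph{lower approximation} of a tree language $L$ is a subset of $L$ that is defined by an XSD. It is \emph{maximal} if no other lower approximation contains it.

\paragraph*{Rules}
A \emph{rule} is a word $u\#w$ with $u\in\Sigma^+$ and $w\in\Sigma^*$, where $\#\notin\Sigma$. We call $u$ an \emph{address of} a set $R$ of rules if $u\#w\in R$ for some $w$. Let $\Ru(t)$ be the set of all $u\#w$ such that some node of $t$ has address $u$ and child string $w$. For a tree language $K$, let $\Ru(K)=\bigcup_{t\in K}\Ru(t)$.

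The trees \emph{admitted} by $R$ form the set $T(R)=\{t\mid\Ru(t)\subseteq R\}$. For $u=u'a$ with $a\in\Sigma$, let $T_u(R)$ be the set of trees $t$ with root label $a$ and $u'\cdot\Ru(t)\subseteq R$. Thus $T(R)=\bigcup_{a\in\Sigma}T_a(R)$, and
\[
T_u(R)=\{a(t_1,\dots,t_n)\mid u\#b_1\cdots b_n\in R\text{ and }t_i\in T_{ub_i}(R)\text{ for all }i\}.
\]
A tree language is \emph{closed} if it has the form $T(R)$, where $R$ need not be regular. A set $R$ is \emph{tight} if $R=\Ru(T(R))$. If $K$ is closed, then $K=T(\Ru(K))$ and $\Ru(K)$ is tight. Part~(b) of the next lemma is known from~\cite{MNSB06}.

\begin{lemma}\label{lem:rules}
Let $R$ be a set of rules.
\begin{enumerate}[(a)]
\item $R$ is tight if and only if
\begin{itemize}
\item $T_u(R)\ne\emptyset$ for every address $u$ of $R$, and
\item for all $u\in\Sigma^+$ and $b\in\Sigma$, the word $ub$ is an address of $R$ exactly if $b$ occurs in some $w$ with $u\#w\in R$.
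\end{itemize}
\item If $R$ is regular, then $T(R)$ is defined by an XSD. The language of every XSD is closed and has a regular set of rules.
\item If $T_u(R)$ is non-empty, then it contains a uniform tree.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both conditions hold for $\Ru(K)$, for every tree language $K$. Conversely, assume them and let $u\#w\in R$. Then $T_{ub}(R)\neq\emptyset$ for every letter $b$ of $w$, so $T_u(R)$ contains a tree whose root has child string $w$. If $u=u'b$ with $u'\neq\epsilon$, then $R$ contains a rule $u'\#w'$ with $b$ in $w'$. In the same way we get a tree in $T_{u'}(R)$ in which a child of the root carries the previous tree. Continuing upwards, we obtain a tree in $T(R)$ that uses $u\#w$.

(b) Take a DFA for $R$. As types use the pairs $(a,z)$ of a letter and a state. The start types are the $(a,z)$ for which $a$ leads from the initial state to $z$. Let $C_{(a,z)}$ be the set of $w$ such that $\#w$ is accepted from $z$, and give a child with label $b$ the type $(b,z')$, where $z'$ is the $b$-successor of $z$. After removal of useless types, this is an XSD for $T(R)$.

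Conversely, in an XSD with language $X$, each $u\in\Sigma^+$ determines at most one type $v(u)$. The set $R=\{u\#w\mid v(u)\text{ is defined and }w\in C_{v(u)}\}$ is regular and satisfies $T_u(R)=\sem{v(u)}$. Hence $X=T(R)$, and $R=\Ru(X)$ by~(a).

(c) We use induction on the height of a tree $t\in T_u(R)$. For each letter $b$ in the child string of its root, $T_{ub}(R)$ contains a tree of smaller height and hence a uniform one. Put this uniform tree at all children with label $b$.
\end{proof}

\paragraph*{Automata and effects}
A \emph{deterministic automaton} $\A=(Q,H,\iota,\delta,o,F)$ has finite sets $Q$ of \emph{states} and $H$ of \emph{horizontal states}, maps $\iota\colon\Sigma\to H$, $\delta\colon H\times\Sigma\times Q\to H$ and $o\colon H\to Q$, and a set $F\subseteq Q$. The state of a tree $a(t_1,\dots,t_n)$ is $o(h_n)$, where $h_0=\iota(a)$ and $h_i=\delta(h_{i-1},b_i,q_i)$. Here $b_i$ is the root label and $q_i$ the state of $t_i$. A tree is accepted if its state is in $F$. The subset construction turns an EDTD into an equivalent deterministic automaton in exponential time.

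The \emph{effect} $\eff(K)$ of a set $K$ of trees is the set of states of its members. Let $\bS=(S_b)_{b\in B}$ be a family of subsets of $Q$, where $B\subseteq\Sigma$, and let $w=b_1\cdots b_n\in B^*$. Applying $\delta$ and $o$ elementwise to sets, we define
\[
a[w;\bS]=o(U_n),\qquad\text{where }U_0=\{\iota(a)\}\text{ and }U_i=\delta(U_{i-1},b_i,S_{b_i}).
\]
If each $K_b$ is a set of trees with root label $b$ and effect $S_b$, then
\begin{equation}\label{eq:effect}
\eff\big(\{a(t_1,\dots,t_n)\mid t_i\in K_{b_i}\text{ for all }i\}\big)=a[w;\bS],
\end{equation}
because the subtrees $t_i$ are chosen independently.

For a type $v$ of an XSD let $E_v=\eff(\sem v)$. Given $\bS$, the set $\bigcup_{w\in C_v}\lambda(v)[w;\bS]$ can be computed in polynomial time, by reachability in the product of $H$ with the DFA for $C_v$. By~\eqref{eq:effect}, the sets $E_v$ form the least solution of
\[
E_v=\bigcup_{w\in C_v}\lambda(v)[w;(E_{v_b})_{b\in B_v}].
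\]
They can therefore be computed in polynomial time as well.

\section{Existence of maximal approximations}\label{sec:existence}

We first construct maximal approximations and then show that their size cannot be reduced substantially.

\subsection{Positive results}

\begin{theorem}\label{thm:positive}
Let $L$ be a regular tree language and $\X$ an XSD with language $X\subseteq L$.
\begin{enumerate}[(a)]
\item There is a maximal lower approximation $M$ of $L$ with $X\subseteq M$. Moreover, no closed language $K$, regular or not, satisfies $M\subsetneq K\subseteq L$.
\item Let $L$ be given by a deterministic automaton and let $\X$ have $m$ types. Then $M$ can be defined by an XSD with at most $(m+|\Sigma||Q|)\,2^{|Q|}$ types, whose content models have at most $2^{|H|}$ states. This XSD can be computed in time $|\X|^{O(1)}\,2^{O(|\Sigma||Q|+|H|)}$. If $L$ is given by an EDTD, doubly exponential time suffices.
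\item Fix $k$. If $L$ is given as a Boolean combination of $k$ XSDs, then $M$ can be chosen to have an XSD of size polynomial in the input.
\end{enumerate}
\end{theorem}

The case $X=\emptyset$ shows that every regular tree language has a maximal lower approximation. The proof has three ingredients: an optimal strategy for an online problem on words, a normal form for improvements of a schema, and a translation of schemas into strategies.

\subsubsection{The online word problem}

Let $\N$ be an NFA with state set $Z$ and alphabet $\Gamma$, in which every state has at least one successor for every letter. Following~\cite{CSS18}, a \emph{strategy from} $z\in Z$ is a map $\rho\colon\Gamma^*\to Z$ such that $\rho(\epsilon)=z$ and $\rho(y\gamma)$ is a $\gamma$-successor of $\rho(y)$, for all $y\in\Gamma^*$ and $\gamma\in\Gamma$. Its \emph{winning set} $W(\rho)$ consists of the words $y$ for which $\rho(y)$ is accepting. Unless stated otherwise, strategies start from the initial state.

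It is proved in~\cite[Section~3.1.2]{CSS18} that $\N$ can be pruned to a DFA whose language is the $\lesl$-largest winning set. We need this with a bound on the running time, and obtain it from an ordered form of Moore's partition refinement.

\begin{lemma}\label{lem:online}
One can compute in polynomial time a linear order $\prec$ on $Z$ with the following property. If $\D$ is the DFA that always moves to the $\prec$-largest successor offered by $\N$, then $W(\rho)\lesl L(\D)$ for every strategy $\rho$.
\end{lemma}
\begin{proof}
Let $\gamma_1<\dots<\gamma_k$ be the letters. We define linear preorders $\preceq_0,\preceq_1,\dots$ on $Z$. In $\preceq_0$, the rejecting states form a class below the class of accepting states. Given $\preceq_n$, assign to $z$ the tuple of the $\preceq_n$-classes of $z,z_1,\dots,z_k$, where $z_i$ is a $\preceq_n$-maximal $\gamma_i$-successor of $z$. Let $\preceq_{n+1}$ compare these tuples lexicographically.

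Each preorder refines the previous one and determines the next. The sequence is therefore constant after at most $|Z|$ steps. Let $\prec$ be any linear order that refines its limit. Write $z\gamma$ for the $\gamma$-successor of $z$ in $\D$, and note that it is $\preceq_n$-maximal among the $\gamma$-successors of $z$ for every $n$. Let $L_z$ be the language that $\D$ accepts from $z$, and let $L_z^n$ be its restriction to words of length at most $n$.

We claim that $z\preceq_n z'$ if and only if $L_z^n\lesl L_{z'}^n$. This is clear for $n=0$. Assume it for $n$. If $L_z^n\ne L_{z'}^n$, then both comparisons have the same outcome for $n+1$ as for $n$. Otherwise $L_z^{n+1}$ and $L_{z'}^{n+1}$ can differ only in words of length $n+1$. If they differ, their deciding word is $\gamma y$, where $\gamma$ is the least letter with $L^n_{z\gamma}\neq L^n_{z'\gamma}$ and $y$ is the deciding word of these two sets. By the induction hypothesis, the tuples of $z$ and $z'$ are compared in exactly this way. The claim follows, and it implies
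\begin{equation}\label{eq:best}
L_{z'}\lesl L_{z\gamma}\qquad\text{for every $\gamma$-successor $z'$ of $z$ in $\N$.}
\end{equation}

Now suppose that $L_z\lsl W(\rho)$ for some state $z$ and some strategy $\rho$ from $z$. Choose such a pair for which the deciding word is shortest. Both sets contain $\epsilon$ exactly if $z$ is accepting, so the deciding word has the form $\gamma y$. Put $z'=\rho(\gamma)$, and let $\rho'$ be the strategy from $z'$ given by $\rho'(x)=\rho(\gamma x)$. The sets $W(\rho')$ and $L_{z\gamma}$ agree on all words smaller than $y$, and $y\in W(\rho')\setminus L_{z\gamma}$.

If $L_{z'}$ agrees with $L_{z\gamma}$ on all words up to and including $y$, then $L_{z'}\lsl W(\rho')$ with deciding word $y$. Otherwise, by~\eqref{eq:best}, the deciding word $x$ of $L_{z'}$ and $L_{z\gamma}$ belongs to $L_{z\gamma}$ and is thus smaller than $y$. Then $L_{z'}\lsl W(\rho')$ with deciding word $x$. Both cases contradict the choice of $z$ and $\rho$.
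\end{proof}

\subsubsection{Seeds and one-rule extensions}

From now on, $\A$ is a deterministic automaton for $L$. We cannot simply maximise $R$ subject to $T(R)\subseteq L$. For instance, the set of all rules $u\#w$ with $w\ne\epsilon$ is large, but it admits no tree. Seeds will keep our sets of rules tight.

We choose at most one \emph{seed} for each pair $(a,q)\in\Sigma\times Q$, in rounds. In each round, for each pair $(a,q)$ that has no seed yet, we look for a set $B\subseteq\Sigma$, existing seeds $s_b$ with root label $b$ for $b\in B$, and a word $b_1\cdots b_n\in B^*$ such that $a(s_{b_1},\dots,s_{b_n})$ has state $q$. If there is such a tree, we take one as the seed of $(a,q)$. We can assume $n<|H|$, since for fixed $s_b$ this is a reachability question in $H$. We stop when a round adds nothing.

Seeds are uniform, and their subtrees are again seeds. By induction on the height, \emph{every uniform tree has the same root label and the same state as some seed}. We store a seed as its root label together with a list of earlier seeds. The construction then takes polynomial space, and time $(|Q|+1)^{|\Sigma|}$ times a polynomial.

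We also treat each seed $s=a(s_1,\dots,s_n)$ as a type, with label $a$ and content model $\{s_1\cdots s_n\}$. By uniformity this respects the condition on XSDs, and $\sem s=\{s\}$.

Call $X$ \emph{root-complete} if the root label of every seed in $L$ is the root label of some tree in $X$. If a seed violates this, it can be added to $\X$ as a start type, which gives a strictly larger lower approximation. If $X$ is root-complete, then all root labels of a closed language $K\subseteq L$ are root labels of $X$. Indeed, by Lemma~\ref{lem:rules}~(c), $K$ contains a uniform tree for each of its root labels, and the corresponding seed lies in $L$.

\begin{definition}
Let $R$ be tight. A \emph{one-rule extension} of $R$ is a set
\[
R'=R\cup\{u\#w\}\cup\bigcup_{b\in N}u\cdot\Ru(s_b),
\]
where $u$ is an address of $R$, the rule $u\#w$ is not in $R$, the set $N$ consists of the letters $b$ of $w$ for which $ub$ is not an address of $R$, and $s_b$ is a seed with root label $b$.
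\end{definition}

For $b\in N$, no address of $R$ begins with $ub$. As $s_b$ is uniform, it follows that $T_{ub}(R')=\{s_b\}$. By Lemma~\ref{lem:rules}~(a), $R'$ is again tight, and so $T(R)\subsetneq T(R')$. The next lemma says that improvements of this form are the only ones we have to exclude.

\begin{lemma}\label{lem:extension}
Let $R$ be tight and let $K$ be closed, with $T(R)\subsetneq K\subseteq L$. Assume that every root label of $K$ is an address of $R$. Then $R$ has a one-rule extension $R'$ with $T(R')\subseteq L$.
\end{lemma}
\begin{proof}
We have $R\subsetneq\Ru(K)$. Choose $u\#w\in\Ru(K)\setminus R$ with $u$ as short as possible. Then $u$ is an address of $R$. For $|u|=1$ this is the assumption. If $u=u'b$ with $u'\neq\epsilon$, then $\Ru(K)$ contains a rule $u'\#w'$ with $b$ in $w'$. This rule is in $R$ by the choice of $u$, and Lemma~\ref{lem:rules}~(a) applies.

Let $N$ be as in the definition. For $b\in N$, the set $T_{ub}(\Ru(K))$ is non-empty and so contains a uniform tree $t_b$. The set
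\[
R''=R\cup\{u\#w\}\cup\bigcup_{b\in N}u\cdot\Ru(t_b)
\]
is contained in $\Ru(K)$, and hence $T(R'')\subseteq K\subseteq L$. Let $s_b$ be the seed with the root label and state of $t_b$, and let $R'$ be the resulting one-rule extension.

In a tree $t\in T(R')$, every node with an address $ub$, $b\in N$, carries the subtree $s_b$. Replacing all these subtrees by the corresponding $t_b$ gives a tree in $T(R'')$ with the same state as $t$. Therefore $t\in L$.
\end{proof}

\subsubsection{Schemas as strategies}

By adding seeds as start types, we may assume that $X$ is root-complete. Let $V$ consist of the types of $\X$ and all seeds, so $|V|\le m+|\Sigma||Q|$.

A \emph{goal} is a pair $(v,S)$ with $v\in V$ and $E_v\subseteq S\subseteq Q$. It stands for the task of admitting, at some address, all trees of $\sem v$ and only trees whose state is in $S$. A plan divides this task among the children.

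\begin{definition}
A \emph{plan} $P$ for a goal $(v,S)$ consists of this goal, a set $B$ with $B_v\subseteq B\subseteq\Sigma$, and a goal $(v^b,S_b)$ for each $b\in B$. Its \emph{content} is
\[
C(P)=\{w\in B^*\mid\lambda(v)[w;(S_b)_{b\in B}]\subseteq S\}.
\]
We require two conditions.
\begin{enumerate}[(P1)]
\item If $b\in B_v$, then $v^b=v_b$. If $b\in B\setminus B_v$, then $v^b$ is a seed with root label $b$.
\item $C_v\subseteq C(P)$, and every letter of $B$ occurs in some word of $C(P)$.
\end{enumerate}
\end{definition}

Every goal has a plan. By~\eqref{eq:effect}, we can take $B=B_v$ and the goals $(v_b,E_{v_b})$.

We define an NFA $\N$ over $\Sigma\cup\{\#\}$. Its states are an initial state, a sink, all plans, and all pairs $(P,U)$ of a plan and a set $U\subseteq H$. For a plan $P$ we use the notation of the definition. The transitions are as follows.
\begin{itemize}
\item If $v$ is a start type, then $\lambda(v)$ leads from the initial state to every plan for $(v,F)$. This is a goal because $X\subseteq L$.
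\item A letter $b\in B$ leads from $P$ to every plan for $(v^b,S_b)$.
\item The letter $\#$ leads from $P$ to $(P,\{\iota(\lambda(v))\})$.
\item A letter $b\in B$ leads from $(P,U)$ to $(P,\delta(U,b,S_b))$.
\item In all other cases, the only successor is the sink.
\end{itemize}
The accepting states are the pairs $(P,U)$ with $o(U)\subseteq S$. The only choices in $\N$ are choices of plans, and every strategy $\rho$ satisfies
\begin{equation}\label{eq:win}
W(\rho)=\{u\#w\mid \rho(u)\text{ is a plan and }w\in C(\rho(u))\}.
\end{equation}
Contents are non-empty by (P2). The addresses of $W(\rho)$ are therefore the words $u$ for which $\rho(u)$ is a plan.

\begin{proposition}\label{prop:sound}
Let $\rho$ be a strategy and $R=W(\rho)$. If $\rho(u)$ is a plan for $(v,S)$, then $\sem v\subseteq T_u(R)$ and $\eff(T_u(R))\subseteq S$. Furthermore, $R$ is tight and $X\subseteq T(R)\subseteq L$.
\end{proposition}
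\begin{proof}
We prove the two inclusions for all $u$ simultaneously, by induction on the height of a tree $t=\lambda(v)(t_1,\dots,t_n)$. Let $w=b_1\cdots b_n$ be the child string of its root and let $P=\rho(u)$.

If $t\in\sem v$, then $w\in C_v\subseteq C(P)$ and $t_i\in\sem{v_{b_i}}$. By (P1), $\rho(ub_i)$ is a plan for $(v_{b_i},S_{b_i})$. Hence $t_i\in T_{ub_i}(R)$ by induction, and $t\in T_u(R)$.

If $t\in T_u(R)$, then $w\in C(P)$, and by induction the state of $t_i$ is in $S_{b_i}$. The state of $t$ thus lies in $\lambda(v)[w;(S_b)_{b\in B}]\subseteq S$.

For $|u|=1$, the inclusions give $X\subseteq T(R)\subseteq L$. Since $\sem v\ne\emptyset$ for all $v\in V$, they also give the first condition of Lemma~\ref{lem:rules}~(a). For the second, note that $ub$ is an address exactly if $\rho(u)$ is a plan whose set $B$ contains $b$. By (P2), this means that $b$ occurs in $C(\rho(u))$.
\end{proof}

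Not every closed language between $X$ and $L$ comes from a strategy, because strategies must admit the seeds that they choose. However, strategies are closed under the improvements of Lemma~\ref{lem:extension}.

\begin{proposition}\label{prop:improve}
Let $\rho$ be a strategy and let $R'$ be a one-rule extension of $R=W(\rho)$ with $T(R')\subseteq L$. Then there is a strategy $\rho'$ with $R'\subseteq W(\rho')$.
\end{proposition}
\begin{proof}
Let $u,w,N$ and $(s_b)_{b\in N}$ describe the extension. We assign a goal $(v(x),S(x))$ to every address $x$ of $R'$.

If $x$ is an address of $R$, let $v(x)$ be the type in the goal of $\rho(x)$. Otherwise $x=uy$, where $y$ is the address of a node in some $s_b$, and we let $v(x)$ be the subtree at that node, which is a seed. In both cases $\sem{v(x)}\subseteq T_x(R')$; in the first case this follows from Proposition~\ref{prop:sound}. Put $S(x)=F$ if $|x|=1$, and $S(x)=\eff(T_x(R'))$ otherwise. Since $T(R')\subseteq L$, we have
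\[
E_{v(x)}\subseteq\eff(T_x(R'))\subseteq S(x)
\]
for every address $x$. In particular, $(v(x),S(x))$ is a goal.

Let $P_x$ consist of this goal, the set $B$ of all $b$ such that $xb$ is an address of $R'$, and the goals $(v(xb),S(xb))$ for $b\in B$. We check that $P_x$ is a plan.

If $x$ is an address of $R$, then $P_x$ has the letters and types of $\rho(x)$, together with the letters $b\in N$ and the seeds $s_b$ in case $x=u$. If $x$ is a new address, then $B=B_{v(x)}$ and $v(xb)=v(x)_b$. So (P1) holds.

Let $C'=\{w'\mid x\#w'\in R'\}$. For $w'\in C'$, equation~\eqref{eq:effect} shows that $\lambda(v(x))[w';(S(xb))_{b\in B}]$ is the effect of a subset of $T_x(R')$. Hence $C'\subseteq C(P_x)$. We also have $C_{v(x)}\subseteq C'$, because $\sem{v(x)}\subseteq T_x(R')$. Every letter of $B$ occurs in $C'$, because $R'$ is tight. So (P2) holds.

Define $\rho'(x)=P_x$ for the addresses $x$ of $R'$. These choices follow the transitions of $\N$, and on all other words there is no choice to make. From~\eqref{eq:win} and $C'\subseteq C(P_x)$ we get $R'\subseteq W(\rho')$.
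\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive} (a) and (b)]
Apply Lemma~\ref{lem:online} to $\N$, and let $R=L(\D)$ and $M=T(R)$. The set $R$ is regular, and it is the winning set of the strategy that follows $\D$. By Proposition~\ref{prop:sound} and Lemma~\ref{lem:rules}~(b), $R$ is tight and $M$ is a lower approximation that contains $X$.

Suppose that $M\subsetneq K\subseteq L$ for a closed language $K$. Since $X$ is root-complete, Lemma~\ref{lem:extension} gives a one-rule extension $R'$ of $R$ with $T(R')\subseteq L$. Proposition~\ref{prop:improve} then gives a strategy $\rho'$ with $R\subsetneq R'\subseteq W(\rho')$. Thus $L(\D)\lsl W(\rho')$, contrary to Lemma~\ref{lem:online}. As all XSD languages are closed, this proves~(a).

For (b), let $P_g$ be the $\prec$-largest plan for the goal $g$. Whenever $\D$ has to choose a plan for $g$, it chooses $P_g$. Hence $M$ is defined by the following XSD $\M$. Its types are the goals, where $(v,S)$ has label $\lambda(v)$. Its start types are the goals $(v,F)$ with $v$ a start type of $\X$. The content model of $g$ is $C(P_g)$, with each letter $b$ replaced by the goal that $P_g$ assigns to it. This content model is recognised by a DFA whose states are sets $U\subseteq H$. The size bounds follow.

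Each goal has at most $(1+|Q|2^{|Q|})^{|\Sigma|}$ candidates for a plan, and (P2) can be checked on DFAs. So $\N$ can be built within the stated time, and Lemma~\ref{lem:online} takes time polynomial in $\N$. An EDTD is first converted into a deterministic automaton of exponential size.
\end{proof}

\subsubsection{Boolean combinations of schemas}

An XSD need not have a small deterministic bottom-up automaton. We obtain one by writing the types into the labels.

\begin{proof}[Proof of Theorem~\ref{thm:positive} (c)]
Let $L$ be a Boolean combination of the XSDs $\X_1,\dots,\X_k$. Extend the label of each node by the $k$ types that its address determines, using $\bot$ where there is none. The extended alphabet has polynomial size. The extended label of a node is determined by its original label and the extended label of its parent.

This relabelling is injective on trees and on rules. It is a bijection, preserving inclusion, between the closed languages and the closed languages of correctly labelled trees. A product construction turns $\X$ into an XSD of polynomial size for the relabelled $X$. Conversely, erasing the extensions from an XSD that accepts only correctly labelled trees gives an XSD. It therefore suffices to treat the relabelled $L$.

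This language has the following deterministic automaton. A state is either an error state, for inconsistent labels, or a vector of $k+1$ bits. Bit $j\le k$ says whether the tree belongs to the language of the $j$th type in its root label. The last bit says whether this label is correct for a root. A horizontal state is either an error state or consists of
\begin{itemize}
\item the extended label of the node,
\item the states that the $k$ content models reach on the children read so far, and
\item the bitwise conjunction of the vectors of these children.
\end{itemize}
The number of states is constant, so $\M$ has polynomially many types. The first two components of a horizontal state depend only on labels. Hence, in every set $U$ that is reachable in a content model of $\M$, all members other than the error state agree on these components. There are only polynomially many such sets.
\end{proof}

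\subsection{Negative results}

The exponentials in Theorem~\ref{thm:positive}~(b) are necessary for every choice of the maximal extension.

\begin{theorem}\label{thm:negative}
Let $n\ge1$.
\begin{enumerate}[(a)]
\item There are an EDTD for a language $L$ and an XSD for some $X\subseteq L$, both of size polynomial in $n$, with the following property. Every XSD for a maximal lower approximation of $L$ that contains $X$ has a content model with at least $2^{2^n}$ states.
\item The same holds with a deterministic automaton in place of the EDTD and with the bound $2^n$.
\end{enumerate}
\end{theorem}

The following construction is used here and in Section~\ref{sec:complexity}. Let $\B$ be an NFA over a product alphabet $A\times\Lambda$, where $A$ and $\Lambda$ are disjoint. We write its inputs as pairs $(w,c)$ of words of equal length. A word $w\in A^*$ is \emph{robust} if $|w|\geq2$ and $\B$ accepts $(w,c)$ for every $c\in\Lambda^{|w|}$. With a new label $r$, define
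\begin{align*}
t(a_1\cdots a_j,\,c_1\cdots c_j)&=r(a_1(c_1),\dots,a_j(c_j)),\\
X_\B&=\{t(a,c)\mid a\in A,\ c\in\Lambda\},\\
L_\B&=X_\B\cup\{t(w,c)\mid |w|\ge2\text{ and }\B\text{ accepts }(w,c)\}.
\end{align*}

\begin{lemma}\label{lem:robust}
An XSD for $X_\B$ and an EDTD for $L_\B$ can be computed in polynomial time. If $\B$ is deterministic, so can a deterministic automaton for $L_\B$.

Exactly one maximal lower approximation of $L_\B$ contains $X_\B$. The child strings of its roots are the letters of $A$ and the robust words. In particular, $X_\B$ is maximal if and only if there is no robust word.
\end{lemma}
\begin{proof}
The XSD has one type for each label. The EDTD has, in addition, a type for each transition of $\B$. A transition that reads $(a,c)$ has label $a$ and requires a single leaf $c$ below it. A second start type allows the sequences of at least two transitions that form an accepting run. If $\B$ is deterministic, a deterministic automaton can pass $c$ up to its parent and simulate $\B$ on the children of the root.

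All rules of $L_\B$ belong to $\Ru(X_\B)$, except for rules $r\#w$ with $|w|\ge2$. A closed language between $X_\B$ and $L_\B$ is therefore obtained by adding rules $r\#w$ for the words $w$ in some set $W$. It then equals
\[
X_\B\cup\{t(w,c)\mid w\in W,\ c\in\Lambda^{|w|}\}.
\]
This set is contained in $L_\B$ exactly if all words in $W$ are robust. The robust words form a regular language, so the largest choice of $W$ gives an XSD.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
(a) A \emph{block} is a word in $\{0,1\}^n$ followed by a separator. Let $\Lambda=\{\circ,\bullet\}$, and say that $c$ \emph{marks} the positions at which it has $\bullet$. The NFA $\B$ checks that $w$ consists of a sequence of blocks, the symbol $\$$, and another sequence of blocks. If $c$ marks exactly two positions, and these begin blocks on different sides of $\$$, then $\B$ also checks that the two blocks differ. It does so by guessing the index of a differing bit, so it has polynomial size. A word of this shape and of length at least two is robust exactly if no block occurs on both sides.

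For a set $I$ of blocks, let $x_I$ list the blocks in $I$ and let $y_I$ list the other blocks. Then $x_I\$y_I$ is robust. If $I\not\subseteq J$, then $x_I\$y_J$ is neither robust nor a single letter. By Lemma~\ref{lem:robust}, the DFA for the content model of the root must reach different states on the $2^{2^n}$ words $x_I\$$.

(b) Use $n$ different letters as blocks. Then $\B$ can store the first marked block and is deterministic. The same argument gives $2^n$ states.
\end{proof}

\section{Complexity results for maximality}\label{sec:complexity}

We now consider the problem of recognising maximal approximations.

\begin{quote}
\textsc{IsMaximal}\\
\textbf{Input:} A regular tree language $L$ and an XSD $\X$.\\
\textbf{Question:} Does $\X$ define a maximal lower approximation of $L$?
\end{quote}

\begin{theorem}\label{thm:complexity}
\begin{enumerate}[(a)]
\item If $L$ is given by an EDTD, then \textsc{IsMaximal} is \EXPSPACE-complete.
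\item If $L$ is given by a deterministic automaton, then \textsc{IsMaximal} is \PSPACE-complete.
\end{enumerate}
Both lower bounds hold even if the language of $\X$ is a finite subset of $L$ and all trees in $L$ have depth three.
\end{theorem}

Proposition~\ref{prop:upper} gives the upper bounds and Proposition~\ref{prop:lower} the lower bounds. The upper bounds rest on the fact that a one-rule extension changes effects only along one address, so it can be verified without storing that address.

\begin{proposition}\label{prop:upper}
\textsc{IsMaximal} is in \PSPACE\ for deterministic automata and in \EXPSPACE\ for EDTDs.
\end{proposition}
\begin{proof}
The second claim follows from the first by determinisation. So let $L$ be given by a deterministic automaton, let $X$ be the language of $\X$, and let $R=\Ru(X)$.

We compute the sets $E_v$ and the seeds in polynomial space. The answer is negative if $E_v\not\subseteq F$ for some start type $v$, or if $X$ is not root-complete. Assume that neither is the case. Then $X$ fails to be maximal exactly if $R$ has a one-rule extension $R'$ with $T(R')\subseteq L$. One direction is Lemma~\ref{lem:extension}. For the other, $R'$ is regular, so $T(R')$ is defined by an XSD, and $X\subsetneq T(R')$.

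The following nondeterministic procedure searches for such an extension. It guesses the address $u$ of the new rule backwards.
\begin{enumerate}[1.]
\item Guess a type $v$ of $\X$, a set $N\subseteq\Sigma\setminus B_v$, and for each $b\in N$ a seed with root label $b$. Let $S_b=E_{v_b}$ for $b\in B_v$. For $b\in N$, let $S_b$ contain just the state of the chosen seed.
\item Guess a word $w$ over $B_v\cup N$ letter by letter. Check that $w\notin C_v$ and that all letters of $N$ occur in $w$. Compute $S:=E_v\cup\lambda(v)[w;\bS]$ along the way.
\item Repeat the following any number of times. Guess a type $v'$ and a letter $c\in B_{v'}$ with $v'_c=v$. Let $S'_c=S$, and let $S'_b=E_{v'_b}$ for the other $b\in B_{v'}$. Then set
\[
S:=\bigcup_{w'\in C_{v'}}\lambda(v')[w';\bS'],\qquad v:=v'.
\]
\item Accept if $v$ is a start type and $S\subseteq F$.
\end{enumerate}
The guesses that end in a start type describe exactly the one-rule extensions $R'$ of $R$. Here $u$ is the word of labels of the guessed types, in reverse order. If an address $y$ of $R$ is not a prefix of $u$, then no new rule has an address beginning with $y$, and so $T_y(R')=T_y(R)=\sem{v(y)}$, where $v(y)$ is the type that $y$ determines.

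By~\eqref{eq:effect}, Step~2 therefore computes $\eff(T_u(R'))$. Each iteration of Step~3 passes from $\eff(T_{xc}(R'))$ to $\eff(T_x(R'))$, where $xc$ is a prefix of $u$. Trees whose root label is not the first letter of $u$ are unaffected by the extension. Hence Step~4 accepts exactly if $T(R')\subseteq L$.

The procedure needs only polynomial space, and Savitch's theorem completes the proof.
\end{proof}

\begin{proposition}\label{prop:lower}
\textsc{IsMaximal} is \PSPACE-hard for deterministic automata and \EXPSPACE-hard for EDTDs, even on instances of the form $(L_\B,X_\B)$.
\end{proposition}
\begin{proof}
Both classes are closed under complement. By Lemma~\ref{lem:robust}, it suffices to show that the existence of a robust word is \PSPACE-hard for DFAs $\B$ and \EXPSPACE-hard for NFAs $\B$.

For DFAs we reduce from non-universality of NFAs, which is \PSPACE-complete~\cite{MS72}. Words of length at most one can be tested directly, so we may ask whether a given NFA over $A$ rejects some word of length at least two. Let $\Lambda$ be its state set. Let $\B$ accept $(w,c)$ unless $c$ lists the states, after each letter, of an accepting run on $w$. A DFA of polynomial size can check this. The robust words are then the rejected words of length at least two.

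For NFAs we reduce from exponential corridor tiling, which is \EXPSPACE-complete (see~\cite{vEB97}). An instance consists of a finite set $\Theta$ of tiles, relations $\mathsf{Hor},\mathsf{Ver}\subseteq\Theta^2$, an initial tile, a final tile, and a number $n\ge1$ in unary. The question is whether a grid with $2^n$ columns and some finite number of rows can be tiled as follows. The first cell has the initial tile and the last cell has the final tile. Horizontally adjacent tiles are related by $\mathsf{Hor}$, and vertically adjacent tiles by $\mathsf{Ver}$.

Let $A=\Theta\cup\{0,1\}$ and $\Lambda=\{\circ,\bullet\}$. We encode a tiling row by row as
\[
w=\theta_1\beta_1\,\theta_2\beta_2\cdots\theta_p\beta_p,
\]
where $\theta_i\in\Theta$, and $\beta_i\in\{0,1\}^n$ is the column number with the least significant bit first. The NFA $\B$ accepts $(w,c)$ if all of the following hold.
\begin{enumerate}[(i)]
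\item The word $w$ has this shape, with $\beta_1=0^n$ and $\beta_p=1^n$. The tile $\theta_1$ is initial and $\theta_p$ is final. For $i<p$ with $\beta_i\neq1^n$, we have $(\theta_i,\theta_{i+1})\in\mathsf{Hor}$.
\item Suppose that $c$ marks exactly one position, namely bit $j$ of some $\beta_i$ with $i<p$. Then bit $j$ of $\beta_{i+1}$ differs from it if and only if all earlier bits of $\beta_i$ are $1$.
\item Suppose that $c$ marks exactly two positions, namely tiles $\theta_i$ and $\theta_{i'}$ with $i<i'$. Then $(\theta_i,\theta_{i'})\in\mathsf{Ver}$, or $\beta_i\ne\beta_{i'}$, or the number of words equal to $1^n$ among $\beta_i,\dots,\beta_{i'-1}$ is different from one.
\end{enumerate}
Conditions (i) and (ii) can be checked by DFAs of polynomial size. Condition (iii) can be checked by an NFA of polynomial size, which verifies $\beta_i\neq\beta_{i'}$ by guessing the index of a differing bit. Let $\B$ be the product of these three automata.

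Given (i), condition (ii) holds for all $c$ exactly if the $\beta_i$ count upwards modulo $2^n$. In that case, (iii) holds for all $c$ exactly if any two tiles in the same column of consecutive rows are related by $\mathsf{Ver}$. The robust words are thus the encodings of the valid tilings.
\end{proof}

\section{Conclusion and open questions}

Bounded depth is needed neither for the existence of maximal lower XSD-approximations nor for their recognition. Any XSD contained in a regular tree language can be completed to a maximal one, and even non-regular sets of rules cannot improve on the result. In general the completion is expensive. For unions and differences of two schemas, which motivated the problem, its size is polynomial.

Several questions remain. The lower bound of Theorem~\ref{thm:negative}~(a) uses the prescribed subset $X$. We do not know whether every EDTD has \emph{some} maximal lower approximation of singly exponential size. For the difference of two XSDs, our algorithm enumerates a number of plans that is exponential in the alphabet, and it would be useful to have a polynomial-time algorithm. Finally, we have not determined the complexity of deciding whether a given XSD has only one maximal extension.

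\end{document}
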